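\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Fidelity balance for many copies of a quantum state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I determine the exact balance between the fidelity of estimating an unknown
pure state of a $d$-level system from $N$ copies, and the fidelity of the
particles returned after the measurement. The solution holds for all $N$ and
$d$, whether the returned particles are tested singly or jointly. It proves the
conjectures of Banaszek and Devetak and of Mi\v{s}ta and Fiur\'a\v{s}ek, and
yields an explicit inequality containing Banaszek's single-copy bound. For the
joint fidelity of all copies in high dimension I obtain the limiting trade-off
curve, which has a sharp threshold at $N=d^2/4$. Below it, no operation
improves on tossing a coin to decide between measuring everything and measuring
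nothing.
\end{abstract}

\maketitle

Knowledge of a quantum state is paid for with damage to the system that carried
it. This principle goes back to Heisenberg's analysis of the position
measurement \cite{Heisenberg}, and it allows the users of a quantum channel to
notice an eavesdropper \cite{Crypto}. The price drops when the state is
supplied in many copies, among which the back-action can be shared. The rate of
this drop decides how many copies can be released safely, and how many are
needed to learn a state without using them up.

For one copy the exact price, expressed in mean fidelities, was found by
Banaszek \cite{Banaszek}, whose relation has since been refined in several ways
\cite{Refinements}. Less is known about many copies. Banaszek and Devetak
\cite{BD} reduced the case of $N$ qubits to a family of eigenvalue problems,
and conjectured from numerical data that one of them suffices. Mi\v{s}ta and
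Fiur\'a\v{s}ek \cite{MF} solved the case of $N$ qubits with one returned
particle, and conjectured the answer for $d>2$. Sacchi \cite{Sacchi} treated
the joint fidelity of qubits, relying on a power-method check for the form of
the optimal operation. The closest structural result is Kay's reduction of
asymmetric cloning to quadratic constraints \cite{Kay}. It is linked to our
problem through the limit of infinitely many clones \cite{BaeAcin}, in which
the number of its variables diverges. Gentle measurements have also been
studied in learning theory \cite{AR}, where optimal rates are known for copies
measured one by one \cite{Butucea}. In this Letter I solve the many-copy
problem for arbitrary collective operations, in every dimension.

The setting is the following. We receive $N$ particles with $d\ge2$ levels, all
in the same uniformly distributed pure state $|\psi\rangle$. We have to
announce a guess for this state and to hand back $M$ particles. The operation
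fidelity $F_k$ is the mean probability that $k$ randomly chosen returned
particles are all found in the state $|\psi\rangle$. The estimation fidelity
$G_s$ is the mean overlap between $s$ copies of the guess and $s$ copies of
$|\psi\rangle$. We write $F=F_1$ and $G=G_1$, and for $M=N$ we denote the joint
fidelity $F_N$ by ${\cal F}$. Which pairs $(F_k,G_s)$ can occur?

For $M=N$ the ends of the trade-off curve are familiar. Leaving the particles
alone gives $F_k=1$ and $G=1/d$, while the best measurement gives
$G=(N+1)/(N+d)$ \cite{Estimation}. I prove here that for all $N,M,d,k,s$ the
whole curve is generated by the principal eigenvector of one explicit matrix of
size $\min(N,M)+1$, given in Eqs.~(\ref{Eq:K})--(\ref{Eq:Exact}). For $M=N$
this solution leads to two closed inequalities. The first one, valid for
$G\ge1/d$, reads
\begin{align}
\sqrt{N(N+d)(1-F)}\ge{}&\sqrt{(N-u)(u+d-1)-v}\nonumber\\
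&-\sqrt{u(N+1-u)-v},
\label{Eq:Single}
\end{align}
where $u=N+1-(N+d)G$, and $v=\{u\}(1-\{u\})$ with $\{u\}$ the fractional part
of $u$. For $N=1$ this is Banaszek's bound. For every $N$ and $G$ it can be
attained up to a factor $1/(1-\eta)$, where
\begin{equation}
\eta=\min\left\{\frac{1}{\sqrt{d-1}},\,\frac{1-G}{(d-1)G}\right\}.
\label{Eq:Eta}
\end{equation}
Thus it becomes exact, uniformly in the other parameters, when either
$d\to\infty$ or $G\to1$. The second inequality, valid for $d\ge3$, is
\begin{equation}
{\cal F}\le\frac{2N+d}{2N+2}\,\Phi_\kappa(G),\qquad
\kappa=\frac{(d-2)^2}{4(N+d)}.
\label{Eq:Joint}
\end{equation}
Here $\Phi_\kappa(G)=1-G$ for $\kappa\ge1$, whereas for $\kappa<1$
\begin{equation}
\Phi_\kappa(G)=
\begin{cases}
e^{-\kappa G/(1-G)}, & G\le1-\kappa,\\
(1-G)\,e^{\kappa-1}/\kappa, & G\ge1-\kappa.
\end{cases}
\label{Eq:Phi}
\end{equation}
I also show that if $N$ and $d$ grow with $\kappa$ approaching a finite
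positive limit, then the largest ${\cal F}$ compatible with a fixed $0<G<1$
converges to $\Phi_\kappa(G)$.

The input state $|\Psi\rangle=|\psi\rangle^{\otimes N}$ lies in the symmetric
subspace, whose dimension is $D=\binom{N+d-1}{N}$. A strategy consists of
operators $\hat A_r$ from this subspace to the full space of $M$ particles,
obeying $\sum_r\hat A_r^\dagger\hat A_r=\hat\openone$, and of guesses
$|\psi_r\rangle$. Several operators may share a guess, and the sum over $r$ may
be an integral. Let $\hat T_k(\psi)$ be the projector onto
$|\psi\rangle^{\otimes k}$, averaged over all choices of $k$ returned
particles. Then
\begin{align}
F_k&=\int\text{d}\psi\sum_r
\langle\Psi|\hat A_r^\dagger\hat T_k(\psi)\hat A_r|\Psi\rangle,\\
G_s&=\int\text{d}\psi\sum_r
\langle\Psi|\hat A_r^\dagger\hat A_r|\Psi\rangle\,
|\langle\psi_r|\psi\rangle|^{2s}.
\end{align}

We begin with the standard passage to an eigenvalue problem
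\cite{BD,MF,Sacchi}. Choose unitaries such that
$|\psi_r\rangle=\hat U_r|0\rangle$, and put
$\hat B_r=(\hat U_r^\dagger)^{\otimes M}\hat A_r\hat U_r^{\otimes N}$, extended
by zero outside the symmetric subspace. The matrix elements of $\hat B_r$ form
a vector $|B_r\rangle$ in the space of $n=M+N$ particles, and
$\sum_r\langle B_r|B_r\rangle=D$. By the invariance of $\text{d}\psi$, for any
$t\ge0$ we have $F_k+tG_s=\sum_r\langle B_r|\hat H|B_r\rangle$, with the
positive semidefinite operator
\begin{equation}
\hat H=\int\text{d}\psi
\left[\hat T_k(\psi)+t|\langle0|\psi\rangle|^{2s}\right]
\otimes|\Psi^*\rangle\langle\Psi^*|.
\label{Eq:H}
\end{equation}
Hence $F_k+tG_s\le D\Lambda$, where $\Lambda$ is the largest eigenvalue of
$\hat H$. Conversely, any operator $\hat B$ on the symmetric subspace with
$\text{Tr}\,\hat B^\dagger\hat B=D$ generates an operation
\begin{equation}
\hat A_U=\hat U^{\otimes M}\hat B\,(\hat U^\dagger)^{\otimes N},
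\label{Eq:Covariant}
\end{equation}
whose outcome $\hat U$ runs over the unitary group with the Haar measure, the
guess being $\hat U|0\rangle$. Schur's lemma guarantees completeness, and
$F_k+tG_s=\langle B|\hat H|B\rangle$. The value $D\Lambda$ is therefore
attained.

The difficulty behind both conjectures is to tell which symmetry sector of
$\hat H$ contains $\Lambda$. We settle this without comparing the sectors, by
an argument akin to the loop expansions of quantum spin systems \cite{Loops}.
A matrix element of an operator on $n$ particles carries $2n$ indices. Call the
operator a {\em wiring} if its matrix elements are a product of factors
$\delta_{ij}$ and $\delta_{i0}$, in which each of these indices occurs exactly
once. The moments of the invariant measure are \cite{Harrow}
\begin{equation}
\int\text{d}\psi\prod_{a=1}^{m}\psi_{i_a}\psi^*_{j_a}
=\frac{(d-1)!}{(m+d-1)!}\sum_{\pi}\prod_{a=1}^m\delta_{i_aj_{\pi(a)}},
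\end{equation}
with the sum running over all permutations. Consequently $\hat H$ is a
combination of wirings with nonnegative coefficients. When two wirings are
multiplied, the summed indices join the deltas into chains. An open chain gives
$\delta_{ij}$, $\delta_{i0}$ or $1$, depending on its ends, and a closed one
gives the factor $d$. Every power $\hat H^q$ is thus again a nonnegative
combination of wirings.

Now all matrix elements of a wiring equal $0$ or $1$, and the diagonal element
in the state $|{\bf0}\rangle=|0\rangle^{\otimes n}$ always equals $1$. No
diagonal element of $\hat H^q$ can then exceed
$\langle{\bf0}|\hat H^q|{\bf0}\rangle$, so that
\begin{equation}
\Lambda^q\le\text{Tr}\,\hat H^q\le d^n\langle{\bf0}|\hat H^q|{\bf0}\rangle .
\label{Eq:Key}
\end{equation}
Let $\hat P$ project onto the eigenspace of $\Lambda$. Dividing
Eq.~(\ref{Eq:Key}) by $\Lambda^q$ and letting $q\to\infty$, we find
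$\langle{\bf0}|\hat P|{\bf0}\rangle\ge d^{-n}$. Therefore
$|B\rangle\propto\hat P|{\bf0}\rangle$ is a nonzero principal eigenvector, and
it has every symmetry common to $\hat H$ and $|{\bf0}\rangle$.

These symmetries nearly fix $\hat B$. Since $|B\rangle$ is in the range of
$\hat H$ and is invariant under permutations of the returned particles,
$\hat B$ maps the symmetric subspace of $N$ particles into that of $M$
particles. Moreover $\hat V^{\otimes M}\hat B=\hat B\hat V^{\otimes N}$ for
every unitary with $\hat V|0\rangle=|0\rangle$. Under this group each symmetric
subspace splits into inequivalent irreducible parts of dimensions
$\binom{l+d-2}{l}$, labeled by the number $l$ of particles outside the level
$|0\rangle$. Schur's lemma gives
\begin{equation}
\hat B=\sum_{l=0}^{L}a_l\hat J_l,\qquad L=\min(N,M).
\label{Eq:Seed}
\end{equation}
Here $\hat J_l$ acts on the $l$th part only. It changes the occupation of
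$|0\rangle$ from $N-l$ to $M-l$ and keeps the other occupations. For $M=N$ it
is simply a projector.

Let us evaluate the fidelities of such an operation. Up to a phase,
$|\psi\rangle=\sqrt{1-y}\,|0\rangle+\sqrt y\,|\chi\rangle$ with $|\chi\rangle$
orthogonal to $|0\rangle$, and $y$ is distributed according to
$\text{d}\mu=(d-1)y^{d-2}\text{d}y$. The weight of the $l$th part in
$|\Psi\rangle$ is $b_l(y)=\binom Nl y^l(1-y)^{N-l}$. We introduce
\begin{equation}
\beta_{p,q}=\int_0^1\!y^{p+d-2}(1-y)^{q-p}\text{d}y
=\frac{(p+d-2)!\,(q-p)!}{(q+d-1)!}
\end{equation}
and $x_l=a_l(\int b_l\,\text{d}\mu)^{1/2}$. As
$\int b_l\,\text{d}\mu=\binom{l+d-2}{l}/D$, the normalization of $\hat B$ makes
${\bf x}=(x_0,\ldots,x_L)$ a unit vector. In $\hat B|\Psi\rangle$, every string
made of $l$ factors $|\chi\rangle$ and $M-l$ factors $|0\rangle$ has the
amplitude $a_l[b_l/\binom Ml]^{1/2}$. We project $k$ particles onto
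$|\psi\rangle$, and sum the probabilities of the remaining strings according to
their number $m$ of factors $|\chi\rangle$. Integration over $y$ then gives
$F_k={\bf x}^\dagger K{\bf x}$ and $G_s={\bf x}^\dagger\Gamma{\bf x}$, where
\begin{align}
K_{ll'}&=\frac{\sum_m\binom{M-k}{m}\binom{k}{l-m}\binom{k}{l'-m}
\beta_{l+l'-m,N+k}}
{\sqrt{\binom Ml\binom M{l'}\beta_{l,N}\,\beta_{l',N}}},
\label{Eq:K}\\
\Gamma_{ll'}&=\delta_{ll'}\,\beta_{l,N+s}/\beta_{l,N}.
\end{align}
We have proved that the maximum over all quantum operations is
\begin{equation}
\max\,(F_k+tG_s)=\lambda_{\max}(K+t\Gamma).
\label{Eq:Exact}
\end{equation}

This identity determines the entire trade-off. The matrix $K+t\Gamma$ has
nonnegative entries, and $K_{l,l+1}>0$. By the Perron--Frobenius theorem its
principal eigenvector ${\bf x}(t)$ is unique, positive and continuous in $t$.
Since $\Gamma_{ll}$ strictly decreases with $l$, this vector tends to
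$(1,0,\ldots,0)$ as $t\to\infty$. Each estimation fidelity between its value at
$t=0$ and the maximum $\Gamma_{00}$ is thus reached for some $t\in[0,\infty]$,
and by Eq.~(\ref{Eq:Exact}) no operation with the same $G_s$ has a larger
$F_k$. Smaller values of $G_s$ allow no $F_k$ above that of ${\bf x}(0)$. For
$M=N$, the vector ${\bf x}(0)$ describes the identity operation.

For $k=s=1$ we have $G=\sum_lx_l^2g_l$ with $g_l=(N+1-l)/(N+d)$, so that $u$ is
the mean of $l$ in the distribution $x_l^2$. The matrix $K$ is tridiagonal:
\begin{align}
K_{ll}&=\frac{(M-l)(N+1-l)+l(l+d-1)}{M(N+d)},\nonumber\\
K_{l,l+1}&=\frac{\sqrt{(M-l)(N-l)(l+1)(l+d-1)}}{M(N+d)}.
\label{Eq:Tri}
\end{align}
Taking $d=2$ and $M=N$, we see that the single eigenvalue problem for operators
diagonal in $l$ gives the full curve, which proves the conjecture of
Ref.~\cite{BD}. Taking $M=1$, we get $x_1^2=u$ and
$(N+d)F=1+(\sqrt N\,x_0+\sqrt{d-1}\,x_1)^2$. Hence for $G\ge N/(N+d-1)$ the
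tight bound is
\begin{align}
\sqrt{F-\frac1{N+d}}\le{}&\sqrt{N\left(G-\frac N{N+d}\right)}\nonumber\\
&+\sqrt{(d-1)\left(\frac{N+1}{N+d}-G\right)},
\end{align}
which is the conjecture of Ref.~\cite{MF}. Finally, Eq.~(\ref{Eq:Seed}) with
$d=2$ and $M=k=s=N$ establishes the form of the optimal operation used in
Ref.~\cite{Sacchi}.

From now on $M=N$. To derive the inequality (\ref{Eq:Single}), it suffices to
consider operations of the form (\ref{Eq:Seed}) with $x_l\ge0$. The entries
(\ref{Eq:Tri}) combine into a sum of squares:
\begin{multline}
N(N+d)(1-F)\\
=\sum_{l=0}^{N-1}(N-l)
\left(\sqrt{l+d-1}\,x_l-\sqrt{l+1}\,x_{l+1}\right)^2.
\label{Eq:Squares}
\end{multline}
This is the squared distance between two vectors. Their squared norms are the
means of $(N-l)(l+d-1)$ and of $l(N+1-l)$. These equal $X-\sigma^2$ and
$Y-\sigma^2$, where $\sigma^2$ is the variance of $l$, and
\begin{equation}
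X=(N-u)(u+d-1),\qquad Y=u(N+1-u).
\end{equation}
The triangle inequality yields
\begin{equation}
\sqrt{N(N+d)(1-F)}\ge\sqrt{X-\sigma^2}-\sqrt{Y-\sigma^2}.
\label{Eq:Triangle}
\end{equation}
Because $X-Y=(N+d)(dG-1)\ge0$, the right-hand side is nondecreasing in
$\sigma^2$. An integer variable with the mean $u$ has $\sigma^2\ge v$, and
Eq.~(\ref{Eq:Single}) follows. For $N=1$ it reads
$\sqrt{(d+1)(1-F)}\ge\sqrt{(d-1)(1-u)}-\sqrt u$, or equivalently
$(d+1)F-1\le(\sqrt{1-u}+\sqrt{(d-1)u})^2$, which is the bound of
Ref.~\cite{Banaszek}.

To see how closely Eq.~(\ref{Eq:Single}) can be approached, consider the tensor
power of Banaszek's single-copy filter,
\begin{equation}
\hat B\propto\left[|0\rangle\langle0|
+\tau(\hat\openone-|0\rangle\langle0|)\right]^{\otimes N},
\label{Eq:Product}
\end{equation}
for which $a_l\propto\tau^l$. As $\tau$ goes from $1$ to $0$, the fidelity $G$
covers its whole range from $1/d$ to $(N+1)/(N+d)$. Here
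$\sqrt{l+1}\,x_{l+1}=\tau\sqrt{l+d-1}\,x_l$ for $l<N$, so the two vectors in
Eq.~(\ref{Eq:Squares}) are parallel and Eq.~(\ref{Eq:Triangle}) is an equality.
This settles the case $\tau=0$, where $\sigma^2=0$. For $\tau>0$ we need to
bound the variance.

Suppose that a finitely supported distribution obeys
$(j+1)p_{j+1}=\rho_j(j+c)p_j$ for $j\ge0$, with $c>0$ and $\rho_j$
nonincreasing. Chebyshev's sum inequality for the oppositely ordered sequences
$j$ and $\rho_j$, with the weights $(j+c)p_j$, gives
$\langle j(j-1)\rangle\langle j+c\rangle\le
\langle j\rangle\langle j(j+c)\rangle$. This says that the variance is at most
$\langle j\rangle\langle j+c\rangle/c$. The assumption holds for $j=l$ with
$c=d-1$ and $\rho_j=\tau^2$. It also holds for $j=N-l$ with $c=1$ and
$\rho_j=l/[\tau^2(l+d-2)]$. In both cases $\rho_N$ is set to zero. Thus
\begin{equation}
\sigma^2\le\frac{u(u+d-1)}{d-1},\qquad\sigma^2\le(N-u)(N+1-u).
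\end{equation}
The product of these bounds is $XY/(d-1)$, and the first of them equals
$Y(1-G)/[(d-1)G]$. Since $Y\le X$, we obtain $\sigma^2\le\eta\sqrt{XY}$. Using
$\sqrt{1-z}\ge1-z$ for $0\le z\le1$, we get
$\sqrt{X-\sigma^2}+\sqrt{Y-\sigma^2}\ge(1-\eta)(\sqrt X+\sqrt Y)$. Dividing
$X-Y$ by both sides shows that the operation (\ref{Eq:Product}) satisfies
\begin{equation}
\sqrt{N(N+d)(1-F)}\le\frac{\sqrt X-\sqrt Y}{1-\eta}.
\label{Eq:Attained}
\end{equation}
The numerator does not exceed the right-hand side of Eq.~(\ref{Eq:Single}),
which confirms the accuracy claimed in Eq.~(\ref{Eq:Eta}).

Let us turn to the joint fidelity. As $\Phi_\kappa$ is decreasing, it is again
enough to consider operations (\ref{Eq:Seed}) with $a_l\ge0$, for which
${\cal F}=\int\text{d}\mu\,(\sum_la_lb_l)^2$. We apply the Schwarz inequality
with positive weights $w_l$, as in the classical Schur test:
\begin{equation}
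{\cal F}\le\int\text{d}\mu\Big(\sum_lw_lb_l\Big)
\Big(\sum_la_l^2b_l/w_l\Big).
\label{Eq:Schur}
\end{equation}
The appropriate choice, with $\alpha=(d-2)/2>0$, is
\begin{equation}
w_l=\int_0^1(1-z)^lz^{\alpha-1}\text{d}z
=\frac{l!\,(\alpha-1)!}{(l+\alpha)!},
\end{equation}
where factorials of half-integers are defined by the gamma function. The
binomial theorem and the substitution $z\to z/y$ give
\begin{equation}
\sum_lw_lb_l(y)=\int_0^1(1-yz)^Nz^{\alpha-1}\text{d}z\le w_N\,y^{-\alpha}.
\end{equation}
Inserting this into Eq.~(\ref{Eq:Schur}), we find
${\cal F}\le\sum_lx_l^2h_l$, where
\begin{equation}
h_l=\frac{w_N}{w_l}\,\frac{\beta_{l-\alpha,N-\alpha}}{\beta_{l,N}}
=\frac{N+1+\alpha}{N+1}\,\frac{R_l}{R_{N+1}}
\end{equation}
and $R_l=[(l+\alpha)!]^2/[l!\,(l+2\alpha)!]$. The first fraction in the last
expression is the prefactor in Eq.~(\ref{Eq:Joint}). For the second one, note
that $R_{m-1}/R_m=1-\alpha^2/(m+\alpha)^2$ and
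$(m+\alpha)^2\le(m+d-2)(m+d-1)$. The sum over $m=l+1,\ldots,N+1$ then
telescopes:
\begin{equation}
\ln\frac{R_l}{R_{N+1}}\le\frac{\alpha^2}{N+d}-\frac{\alpha^2}{l+d-1}
=-\frac{\kappa g_l}{1-g_l}.
\end{equation}
It remains to average $f(g)=e^{-\kappa g/(1-g)}$ over the values $g_l$, whose
mean is $G$. The function $f$ is concave for $g\le1-\kappa/2$, and the ratio
$f(g)/(1-g)$ is largest at $g=\max(0,1-\kappa)$. Hence the straight part of
$\Phi_\kappa$ lies above $f$, and for $\kappa<1$ it is tangent to $f$ at
$g=1-\kappa$. So $\Phi_\kappa$ is concave and $f\le\Phi_\kappa$. Jensen's
inequality completes the proof of Eq.~(\ref{Eq:Joint}).

This bound is approached with the same filters (\ref{Eq:Product}). Fix $0<G<1$,
and let $N,d\to\infty$ with $\kappa$ converging to a finite positive limit,
which is then also the limit of $d^2/4N$. Both $X/(N+d)^2$ and $Y/(N+d)^2$ tend
to $G(1-G)$, and $\eta\to0$. Together with $X-Y=(N+d)(dG-1)$,
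Eqs.~(\ref{Eq:Single}) and (\ref{Eq:Attained}) imply
\begin{equation}
N(1-F)\to\frac{\kappa G}{1-G}.
\end{equation}
For each input and outcome, the returned particles are in identical pure
states. Convexity of the $N$th power therefore gives
${\cal F}\ge F^N\to f(G)$, which is the curved part of $\Phi_\kappa$. For the
straight part we choose at random between two operations. One is the optimal
estimation, whose $G$ tends to $1$. The other is the filter with $G=1-\kappa$,
or the identity if $\kappa\ge1$. Since the prefactor in Eq.~(\ref{Eq:Joint})
tends to $1$, the limiting curve is exactly $\Phi_\kappa$.

The shape of this curve has consequences for the detection of tampering.
Suppose that $N$ copies of a secret state are deposited with a custodian, and
that the owner later tests all of them. A custodian who tries to read the state
is caught with the probability $1-{\cal F}$. Extra copies never hurt him, as he
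can return them untouched. Applying Eq.~(\ref{Eq:Joint}) to
$\lfloor d^2/4\rfloor$ copies, for which $\kappa=1-O(1/d)$, we therefore find
\begin{equation}
G\le1-{\cal F}+O(1/d)\qquad\text{for all }N\le d^2/4 .
\end{equation}
The mean quality of his guess is bounded by the chance of being caught. For
$d\ll N\le d^2/4$ he could determine the state almost perfectly, and yet no
delicate strategy beats, to leading order, a coin toss between a full
measurement and none.

Above the threshold the situation changes. For $0<G<1$, the value
$\Phi_\kappa(G)$ falls strictly from $1$ to $1-G$ as $\kappa$ goes from $0$ to
$1$. Hence any fixed ${\cal F},G<1$ with ${\cal F}+G>1$ require
$[1+o(1)]\,d^2/4\kappa$ copies as $d\to\infty$, where $\kappa$ solves
$\Phi_\kappa(G)={\cal F}$. In particular, for ${\cal F}\ge e^{-G}$ the
necessary and sufficient number of copies is
\begin{equation}
N=[1+o(1)]\,\frac{d^2\,G}{4(1-G)\ln(1/{\cal F})}.
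\end{equation}
Destructive estimation needs only about $dG/(1-G)$ copies, so preserving the
sample costs the factor $d/[4\ln(1/{\cal F})]$. The operations
(\ref{Eq:Covariant}) perform equally well on all states, and these counts hold
also for worst-case fidelities.

To summarize, I have found the exact balance between estimation and operation
fidelities for any number of copies in any dimension, together with operations
that realize it. For $M=N\ge2$ the exact curve is given by an eigenvalue, and
the two closed inequalities describe it with the accuracies stated above. In
high dimension they show that a pure state can be estimated with a number of
copies linear in $d$, but that estimating it while keeping the whole sample
intact takes a number quadratic in $d$.

\end{document}
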